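\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Arbitrary dynamics and chaos in closed polymerization models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lifshitz--Slyozov equation with fragmentation describes fibrils that grow, shrink and break in a closed vessel. For decreasing depolymerization rates, Calvo, Doumic and Perthame constructed a steady size distribution and asked whether solutions converge to it. We show that the long-time behavior can instead be as complicated as that of any ordinary differential equation. Fix any fragmentation law in a broad self-similar class, and any vector field pointing into a compact domain of $\R^n$. We construct a smooth, strictly decreasing depolymerization rate for which the system has an exponentially attracting invariant manifold. On it, the monomer concentration is a superposition of $n$ oscillations whose intensities follow the given vector field, with an arbitrarily small error. Hence each of these fragmentation laws is compatible with an unstable steady state, with any number of stable periodic solutions of the same mass, and with positive topological entropy. The chaotic dynamics persists in the discrete Becker--D\"oring system with binary fragmentation.
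\end{abstract}

\noindent{\bf AMS Class. No.} 35B40; 35B42; 35R09; 37D45; 82D60

\section*{Introduction}

\subsection*{Framework and model}

Protein fibrils in a closed vessel bind monomers, release monomers, and break. Let $u(t,x)$ be the concentration of polymers of size $x>0$ and $V(t)$ that of monomers. Calvo, Doumic and Perthame~\cite{CDP} describe these reactions by
\begin{gather}
\p_tu+\p_x\big((V(t)-d(x))u\big)+B(x)u=2\int_x^\infty B(y)\kappa(y,x)u(t,y)\,dy,\label{eq:u}\\
V(t)+\int_0^\infty xu(t,x)\,dx=M.\label{eq:mass}
\end{gather}
Here $d$ is the depolymerization rate, $B$ the fragmentation rate and $\kappa$ the distribution of fragments. Nucleation enters through a boundary condition at $x=0$, which acts only when $V>d(0)$.

The aim of~\cite{CDP} is to find which reactions lead to a stable population of fibrils. When $d$ increases, fragmentation reduces the polymers to dust. When $d$ decreases, fragmentation competes with Ostwald ripening and a positive steady state exists~\cite[Theorem~1.4]{CDP}. The stability of this state, and the convergence of solutions to it, are left open there.

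We answer both questions negatively, for every fragmentation law in a broad class that includes the uniform kernel with truncated power-law rates. Moreover, the choice of the single monotone function $d$ and of the mass suffices to reproduce any finite-dimensional dynamics on an attracting set, up to a small error and up to fast phases.

\subsection*{Link with earlier work}

\paragraph{Convergence results.}
Under detailed balance, a free energy drives the Becker--D\"oring system to equilibrium~\cite{BCP}. Without detailed balance, convergence for coagulation-fragmentation equations is known in perturbative or explicitly solvable cases~\cite{BT,DLP,FM}. For the prion equation, an open relative of \eqref{eq:u}--\eqref{eq:mass}, global stability was proved in~\cite{EPW,Gab15} for coefficients that allow a reduction to ordinary differential equations. The results of~\cite{CDP} on nucleation were extended in~\cite{CHY}.

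\paragraph{Oscillations.}
The closest result is due to Pego and Vel\'azquez~\cite{PV}. They prove Hopf bifurcations in a closed, finite Becker--D\"oring system whose largest clusters disintegrate into monomers; the stability of the cycles is supported there by numerics. Oscillations in open systems are studied in~\cite{Gab12,NPSV}, and da Costa and Loin~\cite{dCL} recently found damped oscillations in a Lifshitz--Slyozov model with monomer injection. Closed systems with shattering oscillate in simulations~\cite{BMK,MKSTB}, and~\cite{BMK} raises the question of chaos. Menon and Pego~\cite{MP} obtained chaos for rescaled solutions of pure coagulation, where it is encoded in heavy tails of the data. We know of no published proof of chaos for a closed polymerization system. The solutions constructed here have exponential tails and need no rescaling.

\paragraph{Realization of vector fields.}
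The strategy of prescribing the flow on a center manifold comes from the theory of parabolic equations~\cite{Pol} and of delay equations~\cite{FaM}. Several imaginary eigenvalues, and the corresponding amplitude equations, are realized by scalar delay equations in~\cite{BL,CL}. In those works the nonlinearity is free. In \eqref{eq:u}--\eqref{eq:mass} it is imposed by mass action, and the function at our disposal must be monotone.

\paragraph{The mechanism.}
Let $d$ be almost constant on an interval $(x_c,x_0)$ and very large below $x_c$, and let $U$ be the steady profile. A polymer that leaves the interval through $x_c$ dissolves after a delay and releases the mass $x_c$. This mass lengthens each of the $\rho_c$ remaining polymers by $x_c/\rho_c$, which holds back $x_cU(x_c)/\rho_c$ other polymers. We show that fragmentation always provides a size $x_c$ at which this gain exceeds one. The shape of $d$ just below $x_c$ then determines the distribution of the delay, and we use it to create $n$ neutral oscillations. The shape of $d$ just above $x_c$ determines how they interact.

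\medskip

Section~\ref{sec:main} states the results. Section~\ref{sec:linear} constructs the neutral oscillations, and Section~\ref{sec:d} the depolymerization rate. The main theorem is proved in Section~\ref{sec:dyn}. Section~\ref{sec:chaos} treats the discrete system and chaos.

\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

We write $\R_+=[0,\infty)$, $\TT=\R/2\pi\mathbb Z$, and $\hat f$ for the Laplace transform. The fragmentation kernel is self-similar: for some $c_k>0$ and $N_k\ge0$,
\begin{equation}\label{as:k}
\begin{gathered}
\kappa(y,x)=\tfrac1y\,k\big(\tfrac xy\big),\qquad k\in C^1([0,1]),\qquad \textstyle\int_0^1k=1,\\
k(\theta)=k(1-\theta)\ge c_k\,\theta^{N_k}(1-\theta)^{N_k}.
\end{gathered}
\end{equation}
The rate $B$ is continuous on $\R_+$ and locally Lipschitz on $(0,\infty)$. For some $\gamma\in(0,1]$ and for $x>0$, it satisfies
\begin{equation}\label{as:B}
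B(0)=0<B(x),\qquad 0\le B'(x)\le Cx^{\gamma-1},\qquad B\text{ is constant for large }x.
\end{equation}
An example is $k=1$ and $B(x)=\min(x^\beta,B_M)$, with any $\beta,B_M>0$.

We call $d$ \emph{admissible} if $d\in C^\infty(\R_+)$, $d'$ is bounded and negative, $d(\infty)>0$, and $d(x)-d(\infty)\ge cx^{-N}$ on $[1,\infty)$ for some $c,N>0$. With \eqref{as:k}, \eqref{as:B} and an admissible $d$, all the hypotheses of~\cite[Theorem~1.4]{CDP} hold.

Let $\cX$ be the space of measures on $(0,\infty)$ with finite norm $\|u\|=\int(1+x^2)|u|$. It contains $L^1((1+x^2)dx)$ as a closed subspace, which the equation preserves. A \emph{state} is a nonnegative $u\in\cX$ with $\int xu\le M$; it determines $V$ by \eqref{eq:mass}. We denote the right-hand side of \eqref{eq:u} by $\cS u$. The tail $T_u(x)=u((x,\infty))$ satisfies
\begin{equation}\label{eq:T}
\begin{gathered}
\p_tT+(V-d)\p_xT+BT=\cJ T,\\
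\cJ T(x)=\int_x^\infty\p_y\Big[B(y)\Big(2\int_{x/y}^1k-1\Big)\Big]T(y)\,dy.
\end{gathered}
\end{equation}
The kernels of $\cS$ and $\cJ$ are continuous in $x<y$ and bounded by $C\min(y^{\gamma-1},y^{-1})$.

All our examples have $M<d(0)$. The boundary $x=0$ is then always outgoing, and nucleation is inactive. For a given continuous $V\le M$, equation \eqref{eq:u} is a bounded perturbation of a transport equation and has a unique solution. By \eqref{eq:T}, two such functions satisfy $\|T_1(t)-T_2(t)\|_{L^1}\le C\int_0^t|V_1-V_2|$ on bounded time intervals; this use of tails is classical~\cite{Lau}. Picard iteration on $V=M-\int T$ therefore gives a unique global solution from every state. It remains a state because $V'\ge-V\int u$.

\subsection{The continuous model: arbitrary dynamics}

\begin{Theorem}[Realization of vector fields]\label{th:main}
Assume \eqref{as:k}--\eqref{as:B} and let $n\ge1$. There are rationally independent frequencies $\omega\in(0,\infty)^n$ with the following property.

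Let $\cD\subset(0,\infty)^n$ be a compact domain with smooth boundary, let $F\in C^1(\cD,\R^n)$ point strictly inward on $\p\cD$, and let $\delta>0$. There are smooth maps $\tilde F,\Omega:\cD\to\R^n$, with $\|\tilde F-F\|_{C^1}\le\delta$, such that for every small $\eta>0$ one can find an admissible $d$, a mass $M<d(0)$, a positive steady state $(\bar V,\bar U)$ of \eqref{eq:u}--\eqref{eq:mass}, and an injective Lipschitz map from $\cD\times\TT^n$ into $\cX$, for which the following hold.
\begin{enumerate}
\item The image $\cM$ of this map consists of states with continuous densities and exponential tails. It is forward invariant, and in the coordinates $(y,\phi)\in\cD\times\TT^n$ the system reads
\begin{equation}\label{eq:reduced}
\dot y=\eta\tilde F(y)+O(\eta^2),\qquad \dot\phi=\omega+\eta\,\Omega(y)+O(\eta^2),
\end{equation}
with remainders estimated in $W^{1,\infty}(\cD\times\TT^n)$.
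\item For some $a_\eta>0$, the monomer concentration on $\cM$ is
\[
V=\bar V+a_\eta\Big(\sum_{j=1}^n\omega_j\sqrt{y_j}\,\cos\phi_j+O(\eta)\Big).
\]
\item There are $C,\lambda>0$ such that, if the distance $\delta_0$ in $\cX$ from a state $u(0)$ to $\cM$ is small enough, then some solution $u^\sharp$, lying in $\cM$ for $t\ge1$, satisfies
\[
\|u(t)-u^\sharp(t)\|\le C\delta_0e^{-\lambda t},\qquad t\ge0.
\]
\item The steady state $(\bar V,\bar U)$ is unstable in the sense of Lyapunov.
\end{enumerate}
\end{Theorem}

Any compact domain can be translated into $(0,\infty)^n$, so its position is no restriction. By items~2 and~3, $V(t)$ has no limit for an open set of initial states.

\subsection{The discrete model and chaos}

Equation \eqref{eq:u} approximates the Becker--D\"oring system with binary fragmentation. For a small monomer size $h>0$, this system is
\begin{equation}\label{eq:BD}
\left\{\begin{aligned}
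&\dot c_j=h^{-1}(J_{j-1}-J_j)-B(jh)c_j+2\sum_{l>j}B(lh)\kappa_{l,j}c_l,\qquad j\ge2,\\
&J_j=a_jc_1c_j-d((j+1)h)\,c_{j+1},\qquad \sum_{j\ge1}jc_j=M.
\end{aligned}\right.
\end{equation}
Here $\kappa_{l,j}=\int_{(j-1)/(l-1)}^{j/(l-1)}k$, $a_j=1$ for $j\ge2$, and the nucleation rate satisfies $0\le a_1\le h^3$. The coefficients are bounded, so \eqref{eq:BD} is a globally well-posed differential equation for nonnegative sequences with finite second moment. We identify a solution with the state $u^h=h^{-1}\sum_{j\ge2}c_j\delta_{jh}$, for which $V=c_1$. We compare states by the distance $\dist(u_1,u_2)=\|T_{u_1}-T_{u_2}\|_{L^1}$, which controls $|V_1-V_2|$.

\begin{Theorem}[Persistence in the discrete system]\label{th:BD}
Let $d,M,\cM$ be those constructed for Theorem~\ref{th:main}, and let $C_0,t_0,\delta_1>0$. There is $\delta_2>0$ such that the following holds for all small $h$. If $\|u^h(0)\|\le C_0$ and $\dist(u^h(0),\cM)<\delta_2$, then for every $t\ge0$ there is a solution $u^\sharp$ in $\cM$ with
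\[
\dist\big(u^h(t+s),u^\sharp(s)\big)\le\delta_1,\qquad 0\le s\le t_0.
\]
In particular, $c_1(t)$ has no limit for a nonempty open set of data of mass $M$.
\end{Theorem}

\begin{Theorem}[Stable cycles and chaos]\label{th:chaos}
Assume \eqref{as:k}--\eqref{as:B}.
\begin{enumerate}
\item For every $N$, there are an admissible $d$ and a mass $M$ for which \eqref{eq:u}--\eqref{eq:mass} has at least $N$ nonconstant, exponentially stable periodic orbits.
\item There are an admissible $d$ and a mass $M$ for which \eqref{eq:u}--\eqref{eq:mass} has positive topological entropy on the attracting manifold $\cM$. For the same $d,M$ and all small $h$, system \eqref{eq:BD} has a compact forward invariant set with positive topological entropy.
\end{enumerate}
\end{Theorem}

\section{Fragmentation as a source of oscillations}\label{sec:linear}

\subsection{An exact tail and a gain larger than one}

The function
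\begin{equation}\label{def:vstar}
v_*(x)=1-2\int_0^1k(\theta)e^{-x(1-\theta)/\theta}\,d\theta
\end{equation}
is smooth on $(0,\infty)$, with $v_*'>0$, and it increases from $-1$ to $1$. By \eqref{as:k}, $1-v_*(x)\ge cx^{-N_k-1}$ for $x\ge1$. Let $x_0$ be its zero. After changing the units of time, size and concentration, we may assume that
\[
B=1\quad\text{on }[x_0/2,\infty).
\]
On this half-line $\cJ T(x)=2\int_0^1k(\theta)T(x/\theta)\,d\theta$. Hence, for \emph{any} function $w(t)$,
\begin{equation}\label{eq:exact}
\exp\Big(\int_0^tw-x\Big)\ \text{ solves \eqref{eq:u} and \eqref{eq:T} there, when }V-d=v_*+w.
\end{equation}

Define $U=e^{-x}$ on $[x_0,\infty)$. Extend it to $(0,x_0)$ as the solution of the Volterra equation $BU=\cS U$, which is positive and continuous. Then $U$ is a stationary profile for the velocity $\max(v_*,0)$.

\begin{Lemma}\label{lem:gain}
The function $\Phi=U-T_U$ is nonincreasing and vanishes on $[x_0,\infty)$. Moreover, there is $x_c\in(0,x_0)$ with $x_cU(x_c)>T_U(x_c)$.
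\end{Lemma}

\begin{proof}
On $(0,x_0)$, the function $f=BU$ solves $f(x)=2\int_0^1k(\theta)f(x/\theta)\,d\theta/\theta$. Consider the functions $f$ that equal $e^{-x}$ on $[x_0,\infty)$ and for which $x^{x_0}f$ is nonincreasing on $(0,\infty)$. Picard iteration preserves this nonempty class. Indeed, dilations preserve the monotonicity, and the new value at $x_0^-$ is $(1+v_*'(x_0))e^{-x_0}>e^{-x_0}$ by \eqref{eq:exact}. Thus $x^{x_0}BU$ is nonincreasing. So is $e^xx^{-x_0}/B$ on $(0,x_0)$. It follows that $e^xU$ is nonincreasing on $(0,\infty)$, and $\Phi'=e^{-x}(e^xU)'\le0$ in distributions.

Next, multiply the stationary equation by the size and integrate over $(x,\infty)$, with $x<x_0$. This gives
\[
0<\int_{x_0}^\infty v_*U=2\int_x^\infty yB(y)U(y)\int_0^{x/y}\theta k(\theta)\,d\theta\,dy\le Cx^{1+\gamma}T_U(x).
\]
Hence $xT_U(x)\to\infty$ as $x\to0$, so $(xT_U)'=T_U-xU$ is negative somewhere in $(0,x_0)$.
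\end{proof}

We fix such a size $x_c$ and set
\[
b=B(x_c),\qquad A=x_cU(x_c),\qquad \rho_c=T_U(x_c)<A,\qquad m=\int_{x_c}^\infty xU\,dx.
\]
Let $\cL=-B+\cJ$ act on $C([x_c,x_0])$, functions being extended by zero beyond $x_0$. This operator is bounded. In the norm $\sup e^{\Lambda x}|\cdot|$ we have $\|\cJ\|=O(1/\Lambda)$, whence $\|e^{\tau\cL}\|\le Ce^{-3b\tau/4}$. Giving $\Phi$ its left limit at $x_0$, define
\[
g_0(\tau)=x_c\,(e^{\tau\cL}\Phi)(x_c)+\int_{x_c}^{x_0}e^{\tau\cL}\Phi\,dx,\qquad H(s)=m+s\hat g_0(s).
\]
By \eqref{eq:T}, $g_0(\tau)$ is the mass carried by sizes above $x_c$ when the nonnegative measure $-\Phi'$ undergoes pure fragmentation for a time $\tau$. Thus $g_0$ decreases from $g_0(0)=A+\rho_c-m$ to zero. Since $s\hat g_0(s)=\int_0^\infty(1-e^{-s\tau})(-g_0')\,d\tau$ and $\cL$ is bounded, we obtain
\begin{equation}\label{eq:H}
\re H\ge m\ \text{ for }\re s\ge0,\qquad H\text{ is holomorphic at }\infty,\qquad H(\infty)=A+\rho_c.
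\end{equation}

\subsection{A delay with $n$ neutral frequencies}

A \emph{delay law} is a pair $(L,\varpi)$, where $L>0$ and $\varpi\in C^\infty(\R_+)$ is nonnegative, supported in $[0,L)$, and satisfies $\int\varpi<1$. To it we associate
\begin{gather}
P(\tau)=1-\int_\tau^\infty\varpi,\qquad
\nu(\tau)=\begin{cases}P(\tau)\big(1-e^{-b(L-\tau)}\big),&\tau\le L,\\ 1,&\tau>L,\end{cases}\notag\\
g(\tau)=g_0(\tau)+Ae^{-b\tau}(\nu(\tau)-1),\qquad \Delta(s)=\frac sK+m+s\hat g(s),\label{def:g}
\end{gather}
where $K>0$. We shall see that $\Delta$ is the characteristic function of the system in a singular limit. Integration by parts gives
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(s)&=\Delta_\infty(s)-Ae^{-bL}\big(1-\hat\varpi(0)+\hat\varpi(s)-e^{-sL}\big),\\
\Delta_\infty(s)&=\frac sK+H(s)+\frac{As}{s+b}\big(\hat\varpi(s+b)-\hat\varpi(0)\big).
\end{aligned}
\end{equation}

\begin{Proposition}\label{pr:spectrum}
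For every $n$, there are $K$, a delay law and a Diophantine vector $\omega\in(0,\infty)^n$ such that:
\begin{enumerate}
\item the zeros of $\Delta$ in $\re s\ge0$ are exactly $\pm i\omega_1,\dots,\pm i\omega_n$, and they are simple;
\item the numbers $\beta_j=1/\Delta'(i\omega_j)$ satisfy $\im(\beta_je^{-i\omega_jL})\ne0$;
\item for every $\zeta\in\C^n$ there is $\varpi_1$ such that, for small $\eta$, the pair $(L,\varpi+\eta\varpi_1)$ is a delay law whose kernel $g+\eta g_1$ satisfies $i\omega_j\hat g_1(i\omega_j)=\zeta_j$ for all $j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\em Step 1. Construction.} Since $\rho_c<A$, we can choose $a\in(0,1)$ such that $q=(A+\rho_c)/(aA)-1$ lies in $(0,1)$. Let $F_N\ge0$ be the Fej\'er kernel of $\TT^n$ centered at $(\pi,\dots,\pi)$. Its Fourier coefficients are $\prod_j(-1)^{l_j}(1-|l_j|/N)_+$. For large $N$, the trigonometric polynomial
\[
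Q(\phi)=1-q+qF_N(\phi)-\frac{2q}N\sum_j\cos\phi_j
\]
is strictly positive. Its coefficients satisfy $Q_0=1$, $Q_{\pm e_j}=-q$, and $|Q_l|<q$ for all other $l$.

Let $\chi$ be a smooth convex probability density on $\R_+$, supported in $[0,1]$. In $\re\zeta\ge0$ we have $\re\hat\chi\ge0$ by convexity, $|\hat\chi(\zeta)|<1$ for $\zeta\ne0$, and $\hat\chi\to0$ at infinity. Also $\hat\chi'(0)\ne0$. Fix a Diophantine vector $\omega^0\in(0,\infty)^n$ and, for large $R$, set
\[
\omega=R^2\omega^0,\qquad K=R^3,\qquad \varpi(\tau)=aR\,\chi(R\tau)\,Q(\omega\tau).
\]
Then $\hat\varpi(s)=a\sum_lQ_l\,\hat\chi\big((s-il\cdot\omega)/R\big)$. As $R\to\infty$ we get $\hat\varpi(0)\to a<1$. For $l\ne0$, \eqref{eq:H} gives
\begin{equation}\label{eq:window}
\Delta_\infty(il\cdot\omega+R\zeta)\longrightarrow aA\big(q+Q_l\hat\chi(\zeta)\big)\quad\text{locally uniformly in }\zeta\in\C.
\end{equation}
Now add $2\re\sum_jc_je^{i\phi_j}$ to $Q$. The map $c\mapsto(\Delta_\infty(i\omega_j))_j$ is real affine on $\C^n$ and converges to $c\mapsto aAc$. For large $R$ it is invertible and vanishes at a point $c(R)\to0$. We adopt this correction. It keeps $Q$ positive and does not affect the limit \eqref{eq:window}.

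{\em Step 2. Other zeros.} Suppose that $\Delta_\infty(s_R)=0$ with $\re s_R\ge0$, along a sequence $R\to\infty$. After extraction, one of four cases occurs, where $l$ ranges over the finite spectrum of $Q$.
\begin{itemize}
\item If $|s_R-il\cdot\omega|/R\to\infty$ for all $l$, then $\liminf\re\Delta_\infty(s_R)\ge aAq>0$.
\item If $s_R/R\to\zeta\ne0$, then $\liminf\re\Delta_\infty(s_R)\ge aA(q+\re\hat\chi(\zeta))>0$.
\item If $s_R/R\to0$, then $\hat\varpi(s_R+b)-\hat\varpi(0)\to0$. Since $|s/(s+b)|\le1$, \eqref{eq:H} gives $\liminf\re\Delta_\infty(s_R)\ge m>0$.
\item If $(s_R-il\cdot\omega)/R\to\zeta$ with $l\ne0$, then $q+Q_l\hat\chi(\zeta)=0$. This forces $l=\pm e_j$ and $\zeta=0$.
\end{itemize}
Only the last case is possible. There, Hurwitz's theorem shows that $\Delta_\infty$ has a single, simple zero, which must be $\pm i\omega_j$. So item~1 holds for $\Delta_\infty$ when $R$ is large. We fix such an $R$.

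{\em Step 3. Choice of $L$.} As $L\to\infty$, $\Delta-\Delta_\infty\to0$ uniformly in $\re s\ge-b/2$, for bounded $c$. The affine map $c\mapsto(\Delta(i\omega_j))_j$ is therefore invertible for large $L$, which gives item~3. We replace $c(R)$ by the zero of this map, which tends to $c(R)$. The zeros of $\Delta$ in $\re s\ge0$ stay bounded, so Hurwitz's theorem gives item~1. Finally, $\beta_j\to1/\Delta_\infty'(i\omega_j)\ne0$, and by Kronecker's theorem item~2 holds for some arbitrarily large $L$.
\end{proof}

\section{Construction of the depolymerization rate}\label{sec:d}

In this section we fix a delay law, a number $\eta>0$ and a \emph{profile} $p$. By a profile we mean a smooth nonincreasing function on $\R_+$ that is constant near $0$ and vanishes for large arguments.

\subsection{The rate and the solution driven by a history}

On $[0,L]$, define
\[
\alpha=\frac{\nu'-b\nu+b}{\nu}=\frac{P'}P+\frac{b(1-P)}{P\,(1-e^{-b(L-\tau)})},\qquad r(\tau)=\exp\int_\tau^L\alpha.
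\]
The function $\alpha$ is smooth and nonnegative, and it vanishes near $L$. Since $\nu(L)=0$,
\begin{equation}\label{eq:nu}
\nu(\tau)=b\int_\tau^L\exp\Big(-\int_\tau^\sigma(b+\alpha)\Big)d\sigma,\qquad \tau\le L.
\end{equation}
For small $\ep>0$, let $\bar x(\tau)=x_c-\ep^2-\sqrt\ep\int_\tau^Lr$, and define $x_\ep=x_0-O(\ep)$ by $v_*(x_\ep)=-3\ep/4$. We prescribe a velocity $v$ on four intervals:
\[
\begin{array}{ll}
v=-1/\ep&\text{on }I_1=[0,\bar x(0)-\ep],\\[2pt]
v(\bar x(\tau))=-\sqrt\ep\,r(\tau)&\text{on }I_2=[\bar x(0),\bar x(L)],\\[2pt]
v(x)=-\ep\big(1+\eta\,p((x-x_c)/\ep)\big)&\text{on }I_3=[x_c,x_0-\sqrt\ep],\\[2pt]
v=v_*&\text{on }I_4=[x_\ep,\infty).
\end{array}
\]
Each piece is nondecreasing and lies strictly below the next one. We add $\ep^3x$ to the first three pieces and fill the gaps so that $v$ is smooth with $v'>0$. Then
\[
d=2-v
\]
is admissible. We write $V=2+\ep w(t)$, so that $V-d=v+\ep w$.

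Let $w$ be a Borel function on $\R$ with $|w|\le1/2$. After division by $\exp(\ep\int_0^tw)$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:N}
\p_tu+\p_x\big((v+\ep w)u\big)+(B+\ep w)u=\cS u.
\end{equation}
On $[0,x_\ep]$ we have $-2|v|\le v+\ep w\le-|v|/3\le-\ep/4$. This has two consequences. First, the equation on $I_4$ is closed, and by \eqref{eq:exact} it has the solution $e^{-x}$. Second, a solution initially supported in $[0,x_\ep]$ vanishes after the time $t_\ep=4x_0/\ep$.

The backward characteristic from $(t,x)$ is defined by $X'=-v(X)-\ep w(t-\tau)$ and $X(0)=x$. It increases as long as $X\le x_\ep$, and it never leaves $I_4$ once there. After a time $O(\ep)$ it lies above $x_c-O(\sqrt\ep)$. Therefore, for small $\ep$,
\begin{equation}\label{eq:damp}
E(\tau):=\exp\Big(-\int_0^\tau\big(B(X(\sigma))+\ep w(t-\sigma)\big)d\sigma\Big)\le Ce^{-3b\tau/4}.
\end{equation}
A bounded solution of \eqref{eq:N}, defined for all $t\in\R$, is characterized by
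\begin{equation}\label{eq:rep}
u(t,x)=\int_0^\infty E(\tau)\,e^{-\int_0^\tau v'(X)}\,\cS u(t-\tau,X(\tau))\,d\tau.
\end{equation}
Among functions equal to $e^{-x}$ on $I_4$, the right-hand side is a contraction for the norm $\sup_{t,\,x\le x_\ep}e^{\Lambda x^\gamma}|u|$, with $\Lambda$ large and independent of $\ep$. Its fixed point $u^w$ is positive, continuous, and bounded uniformly in $\ep$ and $w$. The function $u^w(t)$ depends only on the history $w_t=w(t+\cdot)|_{(-\infty,0]}$.

For $\lambda\in(0,b/4)$, set
\[
\|w\|_\lambda=\sup_{t\le0}e^{\lambda t}|w(t)|,\qquad \mu_\ep[w]=\int_0^\infty xu^w(0,x)\,dx.
\]
Lipschitz constants of functionals of histories refer to this norm.

By \eqref{as:k}--\eqref{as:B}, $\cS u^w$ has bounded variation in $x$. For fixed $\ep$, so does $u^w$, by \eqref{eq:rep}. The difference $u^{w}-u^{\tilde w}$ solves \eqref{eq:N} with the source $\ep(\tilde w-w)(\p_xu^{\tilde w}+u^{\tilde w})$, which is supported in $[0,x_\ep]$. Duhamel's formula on $[t-t_\ep,t]$ gives
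\begin{equation}\label{eq:lip}
\|u^w(t)-u^{\tilde w}(t)\|\le C_\ep\|w_t-\tilde w_t\|_\lambda.
\end{equation}

\subsection{The limit of the polymerized mass}

For a history $w$ with $|w|\le1/2$, let $\xi$ solve
\[
\xi'(\tau)=1+\eta\,p(\xi(\tau))-w(-L-\tau),\qquad \xi(0)=0,
\]
and define
\begin{equation}\label{def:mu0}
\mu^0[w]=\int_0^\infty g(\tau)w(-\tau)\,d\tau-\eta Ae^{-bL}\int_0^\infty e^{-b\tau}p(\xi(\tau))\,d\tau.
\end{equation}

\begin{Proposition}\label{pr:limit}
On the set $\{|w|\le1/2\}$, as $\ep\to0$, we have $\mu_\ep\to m$ uniformly and $\Lip(\ep^{-1}\mu_\ep-\mu^0)\to0$.
\end{Proposition}

\begin{proof}
All limits below are uniform in $t$ and $w$. By \eqref{eq:damp}, dominated convergence applies to the integrals in $\tau$.

{\em Step 1. Characteristics.} If $x_c<x<x_0$, then $X(\tau)\to x$ and $v'(X(\tau))\to0$, locally uniformly in $\tau$.

If $0<x<x_c$, the curve reaches $I_2$ after a time $O(\sqrt\ep)$. There it has the form $X=\bar x(\tilde\tau)$ with $\tilde\tau'=1+O(\sqrt\ep)$, so it leaves $I_2$ at the time $L+o(1)$. It then crosses the gap between $I_2$ and $I_3$ in a time $O(\ep)$. During this crossing,
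\begin{equation}\label{eq:kill}
\int v'(X)\,d\tau\ge\frac12\int\frac{v'}{|v|}\,dx\longrightarrow\infty,
\end{equation}
because $|v|$ falls from order $\sqrt\ep$ to order $\ep$. Afterwards $(X(L+\tau)-x_c)/\ep-\xi(\tau)\to0$, where $\xi$ is associated with $w_t$. In summary, $X(\tau)\to x_c$ for $\tau>0$ and, locally uniformly away from $0$ and $L$,
\[
v'(X(\tau))=o(1)+\begin{cases}\alpha(\tau),&0<\tau<L,\\ -\eta\,p'(\xi(\tau-L)),&\tau>L.\end{cases}
\]

{\em Step 2. The density.} Along any sequence $\ep\to0$, set
\[
e(x)=\limsup\,\sup_{t,w}|u^w(t,x)-U(x)|,\qquad x_c<x<x_0.
\]
Subtract the identity $U=\cS U/B$ from \eqref{eq:rep}. Step~1 and Fatou's lemma give $e(x)\le C\int_x^{x_0}e$, so $e=0$. Consequently, $\cS u^w-\cS U$ and $T_{u^w}-T_U$ tend to zero uniformly on $[\bar x(0),x_0]$.

Now take $x<x_c$ and apply \eqref{eq:rep} at the point $(t-\tau,X(\tau))$. Since $\cS U(x_c)=bU(x_c)$, we obtain
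\begin{equation}\label{eq:layer}
u^w(t-\tau,X(\tau))=U(x_c)\,\nu^w(\tau)+o(1),\qquad \tau\ne0,L.
\end{equation}
Here $\nu^w=\nu$ on $(0,L)$, by \eqref{eq:nu} and \eqref{eq:kill}, while
\[
\nu^w(L+\tau)=b\int_\tau^\infty\exp\Big(-\int_\tau^\sigma\big(b-\eta p'(\xi)\big)\Big)d\sigma.
\]

{\em Step 3. The derivative.} Let $\psi$ be the difference of two histories, normalized by $\|\psi\|_\lambda=1$. Let $\ep\Theta$ be the derivative of $T_{u^w}$ in the direction $\psi$. It vanishes on $I_4$ and satisfies
\begin{equation}\label{eq:Theta}
\Theta(t,x)=\int_0^\infty E(\tau)\Big[\cJ\Theta+\psi\,(u^w-T_{u^w})\Big](t-\tau,X(\tau))\,d\tau.
\end{equation}
Indeed, by the tail form of \eqref{eq:N}, the difference quotients satisfy \eqref{eq:Theta} exactly, with the perturbed solution in the source term. That solution converges pointwise and boundedly by \eqref{eq:rep}. The weight $e^{\lambda t+\Lambda x^\gamma}$ makes \eqref{eq:Theta} a contraction. This proves that the derivative exists and that $|\Theta(t,x)|\le Ce^{-\lambda t}$ for $t\le0$.

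The argument of Step~2, with the additional weight $e^{\lambda t}$ and a supremum over $\psi$, shows that
\[
\Theta(t,x)\to\Theta_0(t,x):=\int_0^\infty(e^{\tau\cL}\Phi)(x)\,\psi(t-\tau)\,d\tau,\qquad x_c<x<x_0.
\]
For $x<x_c$, insert this limit and \eqref{eq:layer} into \eqref{eq:Theta}. We get
\[
\Theta(0,x)=\Theta_0(0,x_c)+U(x_c)\int_0^\infty e^{-b\tau}\big(\nu^w(\tau)-1\big)\psi(-\tau)\,d\tau+o(1).
\]
The mass is the integral of the tail. Hence
\begin{equation}\label{eq:Dmu}
\ep^{-1}D\mu_\ep[w]\psi=\int_0^\infty\Big(g_0(\tau)+Ae^{-b\tau}\big(\nu^w(\tau)-1\big)\Big)\psi(-\tau)\,d\tau+o(1).
\end{equation}

{\em Step 4. Identification.} The linearized equation for $\xi$ gives
\[
-D\Big(b\int_0^\infty e^{-b\tau}\xi\,d\tau\Big)\psi=\int_0^\infty e^{-b\tau}\nu^w(L+\tau)\,\psi(-L-\tau)\,d\tau.
\]
Moreover $b\int e^{-b\tau}\xi=\int e^{-b\tau}\big(1+\eta p(\xi)-w(-L-\tau)\big)$. These two identities show that the integral in \eqref{eq:Dmu} is $D\mu^0[w]\psi$. Integration along segments completes the proof.
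\end{proof}

\subsection{Loss of memory of the initial state}

\begin{Lemma}\label{lem:forget}
There is $\lambda_0>0$, depending only on $k$, with the following property. Let $\ep$ be small, let $|w|\le1/2$, and let $u$ solve \eqref{eq:N} for $t\ge0$, with $u(0)\in\cX$. Then there is a number $c$, with $|c|\le C\|u(0)\|$, such that
\[
\|u(t)-c\,u^w(t)\|\le C_\ep e^{-\lambda_0t}\|u(0)\|.
\]
\end{Lemma}

\begin{proof}
{\em Step 1. Tails on $I_4$.} By \eqref{def:vstar}, the function $q=e^xT_u$ solves
\[
\p_tq=-(v_*+\ep w)\p_xq+2\int_0^1k(\theta)e^{-x(1-\theta)/\theta}\big(q(x/\theta)-q(x)\big)d\theta=:\mathcal G_tq
\]
on $I_4$. Thus $q(t+1)=\mathcal P_tq(t)$, where $\mathcal P_t$ is a Markov kernel on $I_4$. The associated process follows backward characteristics and jumps upward at a rate at most $2$.

Set $W=e^xx^{-2}$, so that $|q(0)|\le\|u(0)\|W$. We compute
\[
\frac{\mathcal G_tW}W=2\int_0^1\theta^2k\,d\theta-1+\frac{2(v_*+\ep w)}x-\ep w.
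\]
Since $2\int\theta^2k<1$, we obtain $\mathcal P_tW\le aW+C_1$ for some $a<1$.

The kernels $\mathcal P_t(x,\cdot)$ with $x\le R$ also have a common minorant. To see this, keep only the paths with exactly one jump. The drift is bounded, its flow is contracting, and $k>0$ on $(0,1)$. These paths therefore give a density bounded below on a fixed unit interval far enough to the right of $R$. All these constants are independent of $t,w,\ep$.

We apply the following form of Harris' theorem~\cite[Lemma~2.1 and Theorem~3.1]{HM}. Suppose that $\mathcal PW\le aW+C_1$, and that $\mathcal P(x,\cdot)$ dominates a fixed nonzero measure on $\{W\le R'\}$, for some $R'>2C_1/(1-a)$. Then $\mathcal P$ strictly contracts the seminorm $\inf_c\sup|q-c|/(1+\beta W)$. The number $\beta>0$ and the contraction factor depend only on $a,C_1,R'$ and on the mass of that measure.

We obtain constants $c_N$ with $|q(N)-c_N|\le Ce^{-\lambda_1N}\|u(0)\|W$, for some $\lambda_1>0$. Markov kernels preserve constants, so $c_N$ converges at the same rate to a limit $c$. Hence $z=u-cu^w$ satisfies
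\begin{equation}\label{eq:taildecay}
|T_z(t,x)|\le Ce^{-\lambda_1t}\|u(0)\|\,x^{-2},\qquad x\in I_4.
\end{equation}

{\em Step 2. The norm.} Use the weight $W_1=R_1+x^2$ on $I_4$. For large $R_1$, the transport term $|v_*+\ep w|W_1'$ is an arbitrarily small multiple of $W_1$. For $y>R_2$, with $R_2$ large, we have $2\int k(\theta)W_1(\theta y)\,d\theta\le(1-c')W_1(y)$, where $c'>0$ depends only on $k$. After an integration by parts, the part of $\cS z$ that comes from $y\le R_2$ is bounded by $C\sup_{I_4}|T_z|$. Therefore
\[
\frac d{dt}\int_{I_4}W_1|z|\le-\frac{c'}2\int_{I_4}W_1|z|+C\sup_{I_4}|T_z|,
\]
and \eqref{eq:taildecay} gives exponential decay on $I_4$. Finally, $z(t)$ depends only on the restriction of $z(t-t_\ep)$ to $I_4$. This gives the decay in $\cX$.
\end{proof}

\section{The invariant manifold and its dynamics}\label{sec:dyn}

We now prove Theorem~\ref{th:main}. Fix $K,L,\varpi,\omega$ by Proposition~\ref{pr:spectrum}, and let $g,\Delta$ refer to this delay law. Fix $0<\lambda<\min(b/4,\lambda_0/2)$ so that $\pm i\omega_j$ are the only zeros of $\Delta$ in $\re s\ge-2\lambda$. We apply Section~\ref{sec:d} to the delay law $(L,\varpi+\eta\varpi_1)$. The remaining choices are made in the following order: first $p$ and $\varpi_1$ (Section~\ref{sec:design}), then $\eta$, and last $\ep$.

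\subsection{Reduction to an ordinary differential equation}\label{sec:red}

Set $M=2+K\mu_\ep[0]$. Then $(\bar V,\bar U)=(2,Ku^0)$ is a steady state. For small $\ep$ we have $d\ge M+1$ on $[0,x_c/2]$.

Let $Y'=w$ with $|w|\le1/2$. The pair
\begin{equation}\label{eq:ansatz}
V=2+\ep w,\qquad u=Ke^{\ep Y}u^w
\end{equation}
solves \eqref{eq:u}. Taking logarithms, we see that it satisfies \eqref{eq:mass} if and only if
\begin{equation}\label{eq:Y}
\frac{Y'(t)}K+mY(t)+\int_0^\infty g(\tau)Y'(t-\tau)\,d\tau+\cN[Y'_t]=0,
\end{equation}
where
\[
\cN[w]=\frac m\ep\log\frac{\mu_\ep[w]}{\mu_\ep[0]-\ep w(0)/K}-\frac{w(0)}K-\int_0^\infty g(\tau)w(-\tau)\,d\tau.
\]
Let $\xi_0(\tau)=\tau-\int_0^\tau w(-L-\sigma)\,d\sigma$, and define
\[
\cN_1[w]=\int_0^\infty g_1(\tau)w(-\tau)\,d\tau-Ae^{-bL}\int_0^\infty e^{-b\tau}\big(p(\xi_0(\tau))-p(\tau)\big)d\tau.
\]
We have $|\xi-\xi_0|\le C\eta\tau$. Since $p'\le0$, we also have $\|D\xi(\tau)-D\xi_0(\tau)\|\le C\eta\tau e^{\lambda\tau}$. By Proposition~\ref{pr:limit}, we can therefore choose $\ep=\ep(\eta)<\lambda$ so small that
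\begin{equation}\label{eq:N1}
\Lip(\cN-\eta\cN_1)\le C\eta^2,\qquad \cN[0]=\cN_1[0]=0.
\end{equation}

We extend both functionals to all histories of finite norm by replacing $w$ with $\Gamma\circ w$. Here $\Gamma$ is smooth with bounded derivatives, $|\Gamma|\le1/2$, and $\Gamma$ is the identity on $[-1/4,1/4]$. Then \eqref{eq:N1} persists, $|\cN|\le C\eta$ and $|\cN-\eta\cN_1|\le C\eta^2$. Moreover $D\cN_1$ is bounded and Lipschitz, because $2\lambda<b$.

The function $s\hat g(s)$ is bounded in $\re s\ge-2\lambda$, so $1/\Delta(s)=K/(s+1)+O(|s|^{-2})$ there. A shift of the contour shows that the inverse Laplace transform of $1/\Delta$ has the form
\[
2\re\sum_j\beta_je^{i\omega_jt}+Z(t),\qquad |Z(t)|+|Z'(t)|\le Ce^{-2\lambda t}.
\]
The bound on $Z'$ follows from the linear equation that this transform satisfies. Consider the system
\begin{equation}\label{eq:LP}
\begin{gathered}
\dot z_j=i\omega_jz_j+\beta_jf,\qquad Y=2\re\sum_jz_j+Z*f,\\
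w=Y'=2\re\sum_ji\omega_jz_j+Kf+Z'*f,
\end{gathered}
\end{equation}
where the convolutions extend over the whole past. If $f=O(e^{-\lambda t})$ as $t\to-\infty$, the three linear terms of \eqref{eq:Y} add up to $f$. This is the variation of constants formula when $f$ vanishes near $-\infty$, and the general case follows by truncation. Thus \eqref{eq:Y} holds when $f(t)=-\cN[w_t]$.

The next lemma is an instance of the Lyapunov--Perron method. We write $w^z(t)=2\re\sum_ji\omega_jz_je^{i\omega_jt}$ and $G(z)=\cN_1[w^z]$.

\begin{Lemma}\label{lem:LP}
Let $\eta$ be small.
\begin{enumerate}
\item For each $z(0)\in\C^n$, system \eqref{eq:LP} with $f=-\cN[w_t]$ has a unique solution on $\R$. It satisfies an autonomous equation
\begin{equation}\label{eq:z}
\dot z_j=i\omega_jz_j-\eta\beta_jG(z)+O(\eta^2),
\end{equation}
whose remainder is estimated in $W^{1,\infty}(\C^n)$ and vanishes at $0$. Moreover $Y(0)$ and the history $w_0$ are Lipschitz functions of $z=z(0)$, and $w(0)=w^z(0)+O(\eta|z|)$.
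\item Let $Y$ be locally Lipschitz on $(-\infty,t_1)$, where $0<t_1\le\infty$. Assume that for $t\le0$ it equals one of the solutions of item~1, with initial point $z_*$. Assume that for $t\ge0$ it satisfies \eqref{eq:Y} up to an error at most $\delta_0e^{-\lambda t}$. Then some solution $(z^\sharp,Y^\sharp)$ of item~1 satisfies
\[
|z^\sharp(0)-z_*|\le C\delta_0,\qquad |Y-Y^\sharp|+|Y'-w^\sharp|\le C\delta_0e^{-\lambda t}\quad(t<t_1),
\]
with $C$ independent of $t_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $(-\infty,0]$, system \eqref{eq:LP} gives $w=w^z+\mathcal Rf$, where $\mathcal R$ is linear and bounded for $\|\cdot\|_\lambda$. The map $f\mapsto-\cN[(w^z+\mathcal Rf)_t]$ is a contraction with constant $O(\eta)$. Its fixed point $f^z$ has size $O(\eta)$ and Lipschitz constant $O(\eta)$ in $z$, and $f^0=0$. By uniqueness and translation invariance, $f(t)=f^{z(t)}(0)$. So $z$ solves a Lipschitz differential equation, which extends the solution to all times. By \eqref{eq:N1} and the Lipschitz continuity of $D\cN_1$, we have $f^z(0)=-\eta G(z)+O(\eta^2)$ in $W^{1,\infty}$. This proves item~1.

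For item~2, let $f$ be the sum of the linear terms of \eqref{eq:Y}. By uniqueness for the linear Volterra equation, $Y$ is given by \eqref{eq:LP} with this $f$ and with $z(0)=z_*$. We look for
\[
f^\sharp=f+\psi,\qquad z_j^\sharp(t)=z_j(t)-\beta_j\int_t^{t_1}e^{i\omega_j(t-s)}\psi(s)\,ds.
\]
In the norm $\sup_{t<t_1}e^{\lambda t}|\psi(t)|$, the equation $f^\sharp=-\cN[w^\sharp_t]$ is again a contraction with constant $O(\eta)$. Its defect at $\psi=0$ is at most $\delta_0$. The fixed point gives the required solution.
\end{proof}

\subsection{Prescribing the amplitude equations}\label{sec:design}

For small $|z|$ the cutoff is inactive on $w^z$. Then $G$ is smooth, and it is computed with
\[
\xi_0(\tau)=\tau+2\re\sum_jz_je^{-i\omega_jL}\big(e^{-i\omega_j\tau}-1\big).
\]
Let $I_j=|z_j|^2$, and let $\langle\cdot\rangle$ be the average over the arguments of $z_1,\dots,z_n$. For any integer $D\ge1$, Taylor's formula gives
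\begin{equation}\label{eq:avg}
\big\langle-2\re(\beta_j\bar z_jG)\big\rangle=I_j\sum_{|l|\le D}a_{j,l}I^l+O(|z|^{2D+3}),
\end{equation}
where $l\in\mathbb N^n$. The gradient of the remainder is $O(|z|^{2D+2})$. Both bounds are controlled by finitely many derivatives of $p$. For $l\ne0$, the multinomial formula yields
\begin{gather*}
a_{j,l}=\frac{2Ae^{-bL}}{l!\,(l+e_j)!}\int_0^\infty e^{-b\tau}p^{(2|l|+1)}(\tau)\,\Psi_{j,l}(\tau)\,d\tau,\\
\Psi_{j,l}(\tau)=\re\big(\tilde\beta_j(e^{-i\omega_j\tau}-1)\big)\prod_{j'}\big(2-2\cos\omega_{j'}\tau\big)^{l_{j'}},\qquad \tilde\beta_j=\beta_je^{-i\omega_jL}.
\end{gather*}
Once $p$ is chosen, the coefficients $a_{j,0}$ can be given any values through $\varpi_1$, by item~3 of Proposition~\ref{pr:spectrum}. The monotonicity of $p$ does not restrict the other coefficients.

\begin{Lemma}\label{lem:onto}
The family $(a_{j,l})_{1\le j\le n,\,1\le|l|\le D}$ takes all real values as $p$ ranges over the profiles.
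\end{Lemma}

\begin{proof}
Up to a positive factor, $a_{j,l}=\int_0^\infty p'\psi_{j,l}$, where $\psi_{j,l}=\p_\tau^{2|l|}(e^{-b\tau}\Psi_{j,l})$. The attainable families form a convex cone. If this cone is not the whole space, it lies in a closed half-space. Since $-p'$ is an arbitrary nonnegative test function on $(0,\infty)$, some nontrivial combination $\sum c_{j,l}\psi_{j,l}$ then has constant sign. But $\Psi_{j,l}$ vanishes to order at least $2|l|+1$ at $0$, so every $\psi_{j,l}$ has integral zero. The combination must vanish, that is,
\begin{equation}\label{eq:dep}
\sum_{j,l}c_{j,l}\,(\p_\tau-b)^{2|l|}\Psi_{j,l}=0.
\end{equation}

Choose $(j_0,l_0)$ with $c_{j_0,l_0}\ne0$ and $|l_0|$ maximal, and put $N=l_0+e_{j_0}$. For $\sigma\in\{\pm1\}^n$, consider the coefficient of $\exp(-i\tau\sum_j\sigma_jN_j\omega_j)$ in \eqref{eq:dep}. By rational independence and maximality, only the pairs with $l+e_j=N$ contribute. After division by a common nonzero factor, we find
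\[
\sum_{j:\,N_j\ge1}c_{j,N-e_j}\big(\re\tilde\beta_j+i\sigma_j\im\tilde\beta_j\big)=0.
\]
Changing the sign of $\sigma_{j_0}$ alone gives $c_{j_0,l_0}\im\tilde\beta_{j_0}=0$. This contradicts item~2 of Proposition~\ref{pr:spectrum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may decrease $\delta$ so that every field within $\delta$ of $F$ points strictly inward.

{\em Step 1. Choice of $p$ and $\varpi_1$.} Take $R$ such that $\sum_jy_j<R$ on $\cD$. By the Weierstrass theorem, there are polynomials $\Pi_j=\sum_{|l|\le D}\Pi_{j,l}\,y^l$ with the following two properties. The field $(y_j\Pi_j)_j$ is within $\delta/2$ of $F$ in $C^1(\cD)$. Also $\Pi_j\ge1$ near $0$ and on $\{y\in\R_+^n:\sum_jy_j=R\}$.

For $\varrho\in(0,1)$, we arrange that
\[
a_{j,l}=\varrho^{D-|l|}\,\Pi_{j,l},\qquad |l|\le D.
\]
To do so, use Lemma~\ref{lem:onto} to fix one profile for each coordinate vector and one for its opposite, and let $p$ be the corresponding combination with nonnegative coefficients. Then choose $\varpi_1$. Each derivative of $p$ is bounded uniformly in $\varrho$.

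Put $I=\varrho y$. On $|z|^2\le2\varrho R$, the expression \eqref{eq:avg} equals $\varrho^{D+1}\tilde F_j(y)$, where
\begin{equation}\label{eq:Ftilde}
\tilde F_j(y)=y_j\Pi_j(y)+O(\varrho^{1/2}|y|).
\end{equation}
The error is also $O(\varrho^{1/2})$ in $C^1(\cD)$. We fix $\varrho$ so small that $\|\tilde F-F\|_{C^1}\le\delta$, that $|w^z|\le1/10$ on this ball, and that $\sum_j\tilde F_j\ge\frac12\sum_jy_j$ near $0$ and on $\sum_jy_j=R$.

{\em Step 2. Averaging.} Let $R_\phi z=(e^{i\phi_j}z_j)_j$. Denote by $N_l(z)$, $l\in\mathbb Z^n$, the Fourier coefficients in $\phi$ of $-G(R_\phi z)R_{-\phi}\beta$. Since $\omega$ is Diophantine, the change of variables
\[
z\longmapsto z-\eta\sum_{l\ne0}\frac{N_l(z)}{il\cdot\omega}
\]
is smooth. It fixes $0$ and transforms \eqref{eq:z} into $\dot z=i\omega z+\eta N_0(z)+O(\eta^2)$. The remainder is still estimated in $W^{1,\infty}$ and vanishes at $0$. In the new variables, set $z_j=-i\sqrt{\varrho y_j}\,e^{i\phi_j}$. The field $N_0$ commutes with the rotations, so we obtain \eqref{eq:reduced} with $\eta\varrho^D$ in place of $\eta$. This product is the parameter of the theorem.

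{\em Step 3. The manifold.} For small $\eta$, the set $\cD\times\TT^n$ is forward invariant. By Step~1, $|z|$ increases on the sphere $|z|^2=\varrho R$, so the enclosed ball is backward invariant. Orbits through $\cD\times\TT^n$, or through nearby points, therefore stay in this ball for all $t\in\R$. Along them $|w|\le1/8$. The cutoff is never active, and \eqref{eq:ansatz} is an exact solution of \eqref{eq:u}--\eqref{eq:mass}.

We map $z(0)$ to $Ke^{\ep Y(0)}u^w(0)$. This map is Lipschitz by \eqref{eq:lip} and Lemma~\ref{lem:LP}. Suppose that two points of $\cD\times\TT^n$ have the same image. Their functions $w$ and $Y$ then agree for $t\ge0$, so their functions $f$ differ by $O(e^{-\lambda t})$. By \eqref{eq:LP}, the two orbits differ by $R_{\omega t}z_\infty+O(e^{-\lambda t})$ for some $z_\infty$. The equality of the functions $Y$ forces $z_\infty=0$. But by \eqref{eq:z}, distinct orbits cannot approach each other faster than $e^{-C\eta t}$. So the points coincide, and item~1 is proved. Item~2, with $a_\eta=2\ep\sqrt\varrho$, follows from $w(0)=w^z(0)+O(\eta|z|)$.

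Near $z=0$, Step~1 gives $\frac d{dt}|z|^2\ge c\eta|z|^2$. Orbits starting arbitrarily close to $0$ thus reach a fixed small sphere, where $V-\bar V$ oscillates with a fixed amplitude. This proves item~4.

{\em Step 4. Attraction.} Constants may now depend on $\ep$. Let $\|u(0)-u_*\|=\delta_0$, where $u_*\in\cM$ corresponds to $(z_*,Y_*,w_*)$. Put $w=w_*$ for $t<0$ and $w=(V-2)/\ep$ for $t\ge0$. Let $t_1\in(0,\infty]$ be the first time at which $|w|=1/4$.

Apply Lemma~\ref{lem:forget} to the datum $u(0)-u_*$, with $w$ replaced by $0$ after $t_1$. For $0\le t<t_1$ we obtain
\begin{equation}\label{eq:near}
u(t)=Ke^{\ep Y(t)}\big(u^w(t)+O(\delta_0e^{-\lambda t})\big),\qquad Y(t)=Y_*(0)+c_0+\int_0^tw,
\end{equation}
where $c_0=O(\delta_0)$. By \eqref{eq:mass}, equation \eqref{eq:Y} holds with $w$ in place of $Y'$, up to an error $O(\delta_0e^{-\lambda t})$. To remove the jump of $Y$, consider the function equal to $Y_*$ for $t\le0$ and to $Y-c_0e^{-t}$ for $t\ge0$. It is locally Lipschitz and satisfies \eqref{eq:Y} with an error of the same order.

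Item~2 of Lemma~\ref{lem:LP} gives an orbit $z^\sharp$ with $|z^\sharp(0)-z_*|\le C\delta_0$. For small $\delta_0$, this orbit enters $\cD\times\TT^n$ before time $1$ and satisfies $|w^\sharp|\le1/8$. Hence $|w|\le1/8+C\delta_0$ on $[0,t_1)$, which forces $t_1=\infty$. Item~3 now follows from \eqref{eq:near} and \eqref{eq:lip}.
\end{proof}

\section{The Becker--D\"oring system and chaos}\label{sec:chaos}

\subsection{Passage to the discrete system}

\begin{proof}[Proof of Theorem~\ref{th:BD}]
Our change of units only multiplies $h$ and $a_1$ by constants. Denote by $S_t$ the semiflow of \eqref{eq:u}--\eqref{eq:mass}.

{\em Step 1. Uniform bounds.} Let $M_j=\int x^ju^h$. We use the bounds $V,M_1\le M$ and $hM_0\le M$, and the fact that $d\ge M+1$ on $[0,x_c/2]$. For small $h$, system \eqref{eq:BD} gives
\[
M_0'\le M_0+C,\qquad M_1'\le\int(V-d)u^h+C\le-M_0+C,\qquad M_2'\le C-cM_2.
\]
The last inequality also uses $2\int\theta^2k<1$ and $B=1$ for $x\ge x_0$. Considering $M_0+2M_1+M_2$, we find $\|u^h(t)\|\le\|u^h(0)\|+C$ for all $t$, with $C$ independent of $h$.

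The solutions of the theorem thus stay in a set $\cK$ of the form $\{\text{states with }\|u\|\le C_1\}$, which we take large enough to contain $\cM$. The set $\cK$ is compact for $\dist$. On it, $\dist$ metrizes convergence against $C_c(0,\infty)$.

{\em Step 2. Bounded times.} We follow the usual compactness argument for continuum limits~\cite{CGPV,DGL}. Let $h\to0$ and $u^h(0)\to u_0$ in $\cK$. For $\psi\in C_c^2(0,\infty)$, Taylor's formula gives
\[
\frac d{dt}\int\psi u^h=\int\Big[(V-d)\psi'+B(x)\Big(2\int_0^1k(\theta)\psi(\theta x)\,d\theta-\psi(x)\Big)\Big]u^h+O(h).
\]
By Step~1 and Ascoli's theorem, a subsequence converges for $\dist$, locally uniformly in time. The functions $V$ converge as well, and the limit solves \eqref{eq:u}--\eqref{eq:mass}. By uniqueness it is $S_tu_0$. The same argument shows that $S_tu_0$ is jointly continuous on $\R_+\times\cK$. By compactness, $\dist(u^h(t),S_tu^h(0))\to0$, uniformly for data in $\cK$ and for bounded $t$.

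{\em Step 3. Attraction in the weak distance.} Let $u_0\in\cK$, $u_*\in\cM$ and $t_2>0$. If $\dist(u_0,u_*)$ is small enough, depending on $t_2$, the corresponding functions $w$ and $w_*$ are close on $[0,t_2]$. Extend $w$ by $w_*$ to negative times. Lemma~\ref{lem:forget} gives
\[
S_{t_2}u_0=c\,u^w(t_2)+O(e^{-\lambda t_2})\quad\text{in }\cX.
\]
The profile $u^w(t_2)$ is close to $u^{w_*}(t_2)$ by \eqref{eq:lip}, and $c$ is then determined by \eqref{eq:mass} up to a small error. Choose first $t_2$ large and then $\dist(u_0,u_*)$ small. This makes $\|S_{t_2}u_0-S_{t_2}u_*\|$ as small as we wish.

Item~3 of Theorem~\ref{th:main} now gives the following. For each $\delta_3>0$, there are $\delta_2,t_3>0$ such that $u_0\in\cK$ and $\dist(u_0,\cM)<\delta_2$ imply
\[
\sup_{t\ge0}\dist(S_tu_0,\cM)<\delta_3/2,\qquad \dist(S_{t_3}u_0,\cM)<\delta_2/2.
\]

{\em Step 4. All times.} By Step~2, for small $h$ the discrete solutions satisfy the same two inequalities on $[0,t_3]$, with $\delta_3$ and $\delta_2$ on the right. Iteration gives $\dist(u^h(t),\cM)<\delta_3$ for all $t\ge0$. For small $\delta_3$, one more application of Step~2, on $[t,t+t_0]$, proves the estimate of the theorem.

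For $u\in\cM$, the data
\begin{equation}\label{eq:disc}
c_j=h\,u\big([jh,(j+1)h)\big),\qquad j\ge2,
\end{equation}
depend continuously on $u$, have bounded norm, and lie within $O(h)$ of $u$. So the set of data in the theorem has nonempty interior when $C_0$ is large. By item~2 of Theorem~\ref{th:main}, the oscillation of $V$ on $\cM$ over a sufficiently long time interval is bounded below. Hence $c_1(t)$ has no limit, provided $t_0$ is large and $\delta_1$ is small.
\end{proof}

\subsection{Periodic orbits and entropy}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
For item~1, take $n=1$ and a field $F$ with $N$ zeros at which $F'<0$. By \eqref{eq:reduced}, $dy/d\phi=\eta\tilde F(y)/\omega+O(\eta^2)$ in the Lipschitz norm. For small $\delta$ and $\eta$, the return map to $\phi=0$ is a contraction of an interval around each of these zeros. This gives $N$ periodic orbits that are exponentially stable in $\cM$. By item~3 of Theorem~\ref{th:main}, they are exponentially stable among all states.

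For item~2, let $\cD\subset(0,\infty)^3$ be a solid torus, with coordinates $y'$ in a disc and $\vartheta\in\R/\mathbb Z$. Let $F$ be an inward field with $\dot\vartheta=1$, whose return map $f$ to $\vartheta=0$ is Smale's horseshoe~\cite{Sma}. Thus the disc contains a square $\Sigma=[-1,1]^2$ with two disjoint closed horizontal strips. The map $f$ sends each strip into $(-1,1)\times\R$. One horizontal side of the strip lands strictly above $\Sigma$, and the other strictly below. We extend $F$ to a neighborhood of $\cD$.

Call a curve $y(t)$ a $\sigma$-pseudo-orbit if, on each interval $[t,t+2]$, it stays within $\sigma$ of the orbit of $F$ that starts at $y(t)$. Consider a continuous family $y(t,a)$, $a\in[0,1]$, of such curves. Assume that $y(0,\cdot)$ is within $\sigma$ of a fixed vertical segment in $\{\vartheta=0\}$, which passes through the center of $\Sigma$ and extends beyond it at both ends.

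Suppose that, on some interval of parameters, there are continuous times $t(a)$ at which $\vartheta=O(\sigma)$ and the path $a\mapsto y'$ crosses $\Sigma$ from one horizontal side to the other. This holds initially with $t(a)=0$. For either strip, restrict to a subinterval on which the path crosses that strip. At the times $t(a)+1-\vartheta$ we again have $\vartheta=O(\sigma)$, with a constant that does not grow, and $y'$ is within $O(\sigma)$ of the image of the path under $f$. For small $\sigma$, the new path therefore crosses $\Sigma$ on a further subinterval. By induction, all $2^N$ sequences of $N$ strips are visited before the time $2N$.

Two curves with different sequences are separated, at some time in $[0,2N]$, by a distance $c>0$ that depends only on $F$. Otherwise their lifted angles would stay within $O(c)$ of each other. Their corresponding return times and return points would then differ by $O(c+\sigma)$, which is less than the distance between the strips.

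Apply Theorem~\ref{th:main} to $F$, with $\delta$ and $\eta$ small. In the time $\eta t$, the $y$-components of the solutions in $\cM$ are $\sigma$-pseudo-orbits. We obtain $2^N$ orbits that are uniformly separated before the time $2N/\eta$. The entropy on $\cM$ is therefore at least $\frac\eta2\log2$.

For \eqref{eq:BD}, extend the coordinate $y$ continuously from $\cM$ to the compact metric space $\cK$, by Tietze's theorem. Discretize the initial segment by \eqref{eq:disc}. By Theorem~\ref{th:BD} with $t_0=2/\eta$, the curves $y(u^h(t/\eta))$ form a family of pseudo-orbits as above, for all small $h$. The closure of the union of these discrete orbits is forward invariant. It is compact for the norm $\sum_jj|c_j|$, because the second moments are bounded. The same count gives positive entropy.
\end{proof}

\section*{Conclusion}

A decreasing depolymerization rate allows a steady distribution of fibrils, but it does not make the system relax to one. For every fragmentation law satisfying \eqref{as:k}--\eqref{as:B}, the closed model has attracting regimes that approximate any prescribed finite-dimensional flow, up to fast phases. The chaotic regimes survive in the discrete system, which contains the diffusive correction to the Lifshitz--Slyozov equation and a weak nucleation. Within this class of fragmentation laws, a convergence theorem valid for all masses must therefore assume more on $d$ than smoothness and monotonicity.

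The rates constructed here combine steep parts with nearly flat ones, and the oscillations have small amplitude. Our results do not decide what happens for convex or power-law depolymerization rates, and they do not cover the prion system. It would also be of interest to know whether the gain $x_cU(x_c)/\rho_c$ can produce oscillations large enough to be seen in experiments.

\end{document}
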